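\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[One-hole LMOV integrality]{One-hole LMOV integrality for the framed
unknot:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the LMOV invariants with one hole and arbitrary genus of the
unknot in integer framing $\tau$. Luo and Zhu showed that their generating
function $g_m(q,a)$ belongs to $z^{-2}\Z[z^2,a^{\pm1/2}]$, where
$z=q^{1/2}-q^{-1/2}$. We give a short, self-contained proof for all
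$m\geq1$ and $\tau\in\Z$. The terms of the multiple covering formula are
compared through their ratios, and the cancellation of the double poles
reduces to the fact that the cotangent is odd. Setting $q=1$ gives the
integrality of the disc invariants and of the extremal BPS invariants of
twist knots.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov-Witten invariants of a Calabi-Yau 3-fold are rational numbers.
Gopakumar and Vafa \cite{GV} predicted that they become integers once the
contributions of multiple covers are removed. The open string version of
this prediction is due to Ooguri and Vafa \cite{OV} and to Labastida,
Mari\~no and Vafa \cite{LMV}, and the resulting numbers are known as LMOV
invariants. The basic example is the resolved conifold with an outer
Aganagic-Vafa brane in framing $\tau\in\Z$. By large $N$ duality
\cite{MV,Zhou2}, its amplitudes are Chern-Simons invariants of the framed
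unknot $U_\tau$.

In this example, the invariants with one hole of winding number $m$ have
the generating function
\begin{align}\label{gm}
g_m(q,a)=\sum_{d\mid m}\mu(d)\,\cZ_{m/d}(q^d,a^d),
\end{align}
where $\mu$ is the M\"obius function and, in the notation of Section
\ref{notation},
\begin{align}\label{Zm}
\cZ_m(q,a)=\frac{(-1)^{m\tau}}{\{m\}\{m\tau\}}\sum_{|\nu|=m}
\frac{\{m\tau\nu\}\{\nu\}_a}{\mathfrak{z}_\nu\{\nu\}}.
\end{align}
Our purpose is to give a simple proof of the main theorem of Luo and Zhu
\cite[Theorem 1.4]{LZ1}, which also appears in \cite{LZ2}.

\begin{theorem}\label{main}
Let $z=q^{1/2}-q^{-1/2}$. For all $m\geq1$ and $\tau\in\Z$,
\begin{align*}
g_m(q,a)\in z^{-2}\Z[z^2,a^{\pm1/2}].
\end{align*}
In other words, $g_m(q,a)$ is a finite sum
$\sum_{g\geq0}\sum_Q n_{m,g,Q}(\tau)z^{2g-2}a^Q$ with integer coefficients.
\end{theorem}

The proof works with the exact $q$-analogue of the disc counting formula.
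Hence it also yields the next statement, which is obtained in
\cite[Theorem 1.1]{LZ1} by a separate $p$-adic argument.

\begin{corollary}\label{disc}
For $m\geq1$, $l\geq0$ and $\tau\in\Z$, the disc invariant
\begin{align*}
n_{m,l}(\tau)=-\frac1{m^2}\sum_{d\mid m,\ d\mid l}\mu(d)
(-1)^{\frac{m\tau+m+l}{d}}\binom{m/d}{l/d}\binom{(m\tau+l)/d-1}{m/d-1}
\end{align*}
is an integer.
\end{corollary}

Several approaches to Theorem \ref{main} are known. Luo and Zhu reduce the
sum over partitions in (\ref{Zm}) modulo the cyclotomic factors of
$\{m\}\{m\tau\}$. They evaluate the remainders by a generating series and
check that they cancel, with a special argument when $m\equiv2\pmod 4$ and
$\tau$ is odd. This gives the theorem over $\mathbb{Q}$, and a second
generating series is used to pass to $\Z$. Much more general integrality
theorems have since been proved, at the cost of more machinery. Yu
\cite{Yu} treats outer branes in toric Calabi-Yau 3-folds by the
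topological vertex. Liu, Peng and Zhu \cite{LPZ}, extending \cite{LP},
treat all framed links by skein theory and Hecke algebras. Closer to our
method, Bousseau, Brini and van Garrel \cite[Section 8]{BBG1}, \cite{BBG2}
prove open BPS integrality for geometries attached to Looijenga pairs. They
start from closed $q$-binomial formulas and analyze them at roots of unity
by the $q$-Lucas theorem and a supplementary lemma.

The simplification here is that the terms which cancel are never evaluated.
Each coefficient of $\{m\}^2\cZ_m$ is a product over an interval of
integers $i$. For a prime $p$, the matching coefficient of
$\{m\}^2\cZ_{m/p}(q^p,a^p)$ is, up to sign, the same product restricted to
the multiples of $p$. With $q=e^{2\sqrt{-1}\theta}$, the two therefore
differ by the factor
\begin{align*}
\prod_i(-1)^\tau\bigl(\cos m\tau\theta+\sin m\tau\theta\,\cot i\theta\bigr),
\end{align*}
where $i$ runs once through the classes modulo $m$ not divisible by $p$.
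The single symmetry $i\mapsto-i$ shows that this factor has value $1$ and
derivative $0$ at the relevant roots of unity. No congruence for sums over
partitions or for $q$-binomial coefficients is used as an input. The
denominator $\{m\tau\}$ disappears at the start, and neither $p=2$ nor the
sign or parity of $\tau$ needs separate treatment.

The ingredients have the following sources. Summing the one-hole amplitude
by the $q$-binomial theorem is not new: see Zhou \cite[Section 4]{Zhou1},
and the passage from $\mathbb{Q}$ to $\Z$ in \cite{LZ1}. Separating the
factors prime to $p$ and pairing $i$ with $-i$ is the classical way to
prove congruences of Babbage-Wolstenholme type. Luo and Zhu use it for the
disc invariants in \cite[Section 4.2]{LZ1}, together with the pairing of
$d$ and $pd$ in the M\"obius sum. Our proof is a $q$-deformation of that
genus $0$ argument, in which a first order Taylor expansion replaces the
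estimates of $p$-adic valuations. For related $q$-congruences, see Clark
\cite{Clark} and Gorodetsky \cite{Gor}.

Section 2 fixes the notation and recalls the basic facts on $q$-binomial
coefficients. Section 3 contains the proofs of Theorem \ref{main} and
Corollary \ref{disc}. The appendix records the consequence for twist knots.

\section{Quantum invariants and $q$-binomial coefficients}

\subsection{The one-hole amplitude}\label{notation}
For an integer $n$, put $\{n\}_x=x^{n/2}-x^{-n/2}$. For a partition $\nu$
with $k_j$ parts equal to $j$, put
\begin{align*}
\{n\nu\}_x=\prod_i\{n\nu_i\}_x,\qquad
\mathfrak{z}_\nu=\prod_j j^{k_j}k_j!.
\end{align*}
The subscript is omitted when $x=q$. In (\ref{Zm}), the quotient
$\{m\tau\nu\}/\{m\tau\}$ is a Laurent polynomial in $q^{m\tau/2}$. For
$\tau=0$ it stands for the value of this polynomial at $1$.

The meaning of (\ref{Zm}) is that $\{m\}\cZ_m/m$ is the coefficient of the
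$m$-th power sum in the Chern-Simons free energy of $U_\tau$, see
\cite[Section 4.5]{LZ1}. We use only the definitions (\ref{gm}) and
(\ref{Zm}).

\subsection{$q$-binomial coefficients}
For $A\in\Z$ and $B\geq0$, we have
\begin{align}\label{qbin}
\qb{A}{B}:=\frac{\{A\}\{A-1\}\cdots\{A-B+1\}}{\{1\}\{2\}\cdots\{B\}}
\in q^{B(A-B)/2}\,\Z[q^{\pm1}].
\end{align}
For $A\geq0$ this is the integrality of the Gaussian polynomials \cite{KC},
and for $A<0$ it follows from $\qb{A}{B}=(-1)^B\qb{B-A-1}{B}$. The quotient
in (\ref{qbin}) is invariant under $q^{1/2}\mapsto q^{-1/2}$.

The $q$-binomial theorem, in which $q^{N/2}$ may be an independent
variable, reads
\begin{align}\label{qthm}
E_N(x):=\exp\Bigl(\sum_{j\geq1}\frac{\{Nj\}}{\{j\}}\frac{x^j}{j}\Bigr)
=\sum_{k\geq0}\frac{\{N\}\{N+1\}\cdots\{N+k-1\}}{\{1\}\{2\}\cdots\{k\}}x^k.
\end{align}
To verify it, compare coefficients in
$(1-q^{N/2}x)E_N(q^{1/2}x)=(1-q^{-N/2}x)E_N(q^{-1/2}x)$.

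\section{Integrality of the LMOV invariants of $U_\tau$}

\subsection{One hole, all genera}
Fix $\tau\in\Z$ and set $P_m(q,a)=\{m\}^2\cZ_m(q,a)$. Theorem \ref{main}
will follow from two lemmas. In both of them we write $N=m\tau$.

\begin{lemma}\label{closed}
We have $P_m(q,a)=\sum_{l=0}^mC_{m,l}(q)\,a^{l-m/2}$, where
\begin{align}\label{C}
C_{m,l}(q)=(-1)^N\{m\}
\frac{\prod_{l-m<i<l}\{N+i\}}{\prod_{l-m\leq i\leq l,\ i\neq0}\{i\}}
=(-1)^{N+m+l}\qb{m}{l}\qb{N+l-1}{m-1}.
\end{align}
Each $C_{m,l}$ lies in $\Z[q^{\pm1}]$ and is invariant under
$q\mapsto q^{-1}$.
\end{lemma}

\begin{proof}
The sum over $\nu$ in (\ref{Zm}) is the coefficient of $x^m$ in
\begin{align*}
\exp\Bigl(\sum_{j\geq1}\frac{\{Nj\}\{j\}_a}{\{j\}}\frac{x^j}{j}\Bigr)
=E_N(a^{1/2}x)\,E_{-N}(a^{-1/2}x).
\end{align*}
By (\ref{qthm}), this coefficient equals
\begin{align*}
\sum_{l=0}^m a^{l-m/2}\,
\frac{\{N\}\{N+1\}\cdots\{N+l-1\}}{\{1\}\{2\}\cdots\{l\}}\cdot
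\frac{\{N\}\{N-1\}\cdots\{N+l-m+1\}}{\{-1\}\{-2\}\cdots\{l-m\}}.
\end{align*}
Multiplying by $(-1)^N\{m\}/\{N\}$ gives (\ref{C}). The factor $\{N\}$ can
be cancelled while $q^{N/2}$ is still a variable, so $\tau=0$ is included.
The last assertion follows from (\ref{qbin}), because $m(m-1)$ is even and
so
\[
l(m-l)+(m-1)(N+l-m)\equiv l(m-l)+(m-1)l\equiv l(l+1)\equiv0\pmod2.\qedhere
\]
\end{proof}

\begin{lemma}\label{key}
Let $\zeta$ be an $m$-th root of unity, and let $p$ be a prime dividing the
order of $\zeta$. Then $(q-\zeta)^2$ divides $P_m(q,a)-P_{m/p}(q^p,a^p)$ in
$\mathbb{C}[q^{\pm1},a^{\pm1/2}]$.
\end{lemma}

\begin{proof}
Write $q^{1/2}=e^{\sqrt{-1}\theta}$, so that
$\{i\}=2\sqrt{-1}\sin i\theta$. Let $\zeta=e^{2\sqrt{-1}\theta_0}$ and
$t=\theta-\theta_0$. The hypotheses give
\begin{align}\label{hyp}
\varepsilon:=\cos m\theta_0=\pm1,\qquad\quad
\sin i\theta_0\neq0\ \text{ whenever }p\nmid i.
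\end{align}
We must show that the coefficient of each $a^{l-m/2}$ in the difference is
$O(t^2)$.

If $p\nmid l$, this coefficient is
\begin{align*}
C_{m,l}(q)=\pm\frac{\{m\}^2}{\{l\}\{N+l\}}\qb{m-1}{l-1}\qb{N+l}{m},
\end{align*}
which is $O(t^2)$ by (\ref{qbin}) and (\ref{hyp}).

If $p\mid l$, the coefficient is $C_{m,l}(q)-C_{m/p,l/p}(q^p)$. In the
first expression in (\ref{C}), replacing $(m,l,q)$ by $(m/p,l/p,q^p)$
changes the sign to $(-1)^{N/p}$ and leaves $\{m\}$ as it is. From each of
the two products it deletes the factors indexed by
\begin{align*}
I=\{i\in\Z:\ l-m<i<l,\ p\nmid i\}.
\end{align*}
This set contains exactly one member of each class modulo $m$ that is not
divisible by $p$. In particular $N-N/p=\tau|I|$. Therefore
$C_{m,l}(q)=R\cdot C_{m/p,l/p}(q^p)$, where
\begin{align*}
R=\prod_{i\in I}(-1)^\tau\frac{\{N+i\}}{\{i\}}
&=\prod_{i\in I}(-1)^\tau(\cos N\theta+\sin N\theta\,\cot i\theta)\\
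&=(-\varepsilon)^{\tau|I|}\Bigl(1+Nt\sum_{i\in I}\cot i\theta_0\Bigr)+O(t^2).
\end{align*}
Negation modulo $m$ is an involution of $I$. It reverses the sign of
$\cot i\theta_0$, so the sum vanishes. If $\varepsilon=1$, the involution
has no fixed point, since $m\mid 2i$ would then give $\sin i\theta_0=0$.
Thus either $\varepsilon=-1$ or $|I|$ is even, and so
$(-\varepsilon)^{\tau|I|}=1$. Hence $R=1+O(t^2)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{gm}) and Lemma \ref{closed},
\begin{align}\label{G}
\{m\}^2g_m(q,a)=\sum_{d\mid m}\mu(d)P_{m/d}(q^d,a^d)
\in\Z[q^{\pm1},a^{\pm1/2}].
\end{align}
Let $\zeta\neq1$ be an $m$-th root of unity, and choose a prime $p$
dividing its order. The sum in (\ref{G}) equals
\begin{align*}
\sum_{d\mid m,\ p\nmid d}\mu(d)
\Bigl(P_{m/d}(q^d,a^d)-P_{m/(pd)}(q^{pd},a^{pd})\Bigr).
\end{align*}
For $p\nmid d$, the order of the $(m/d)$-th root of unity $\zeta^d$ is
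still divisible by $p$. By Lemma \ref{key}, each summand is divisible by
$(q^d-\zeta^d)^2$, hence by $(q-\zeta)^2$.

As $\zeta$ was arbitrary, (\ref{G}) is divisible by
$(1+q+\cdots+q^{m-1})^2=q^{m-1}\{m\}^2/z^2$. This is a monic polynomial
over $\Z$, so the quotient has integer coefficients, that is,
$z^2g_m\in\Z[q^{\pm1},a^{\pm1/2}]$. Finally, $z^2g_m$ is invariant under
$q\mapsto q^{-1}$ by Lemma \ref{closed}. It is therefore a polynomial in
$q+q^{-1}=z^2+2$ with coefficients in $\Z[a^{\pm1/2}]$.
\end{proof}

\begin{example}
For $\tau=1$, formulas (\ref{C}) and (\ref{G}) give
\begin{gather*}
z^2g_1=a^{-1/2}-a^{1/2},\qquad z^2g_2=a-1,\\
z^2g_3=-(z^2+1)a^{3/2}+(z^2+2)a^{1/2}-a^{-1/2}.
\end{gather*}
\end{example}

\begin{remark}
For $m=p$, Lemma \ref{key} is a form of the Hecke lifting congruence of
\cite{CLPZ} for the framed unknot; see \cite{Zhu} for torus knots. A
congruence of the same kind for arbitrary links, with the order of $\zeta$
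in place of $p$, is the central step of \cite{LPZ}.
\end{remark}

\subsection{Disc invariants}
The genus $0$ statement is now a specialization.

\begin{proof}[Proof of Corollary \ref{disc}]
For $l>m$ every term is zero. For $0\leq l\leq m$, formula (\ref{G}) shows
that the coefficient of $a^{l-m/2}$ in $z^2g_m$ is
\begin{align*}
\frac{z^2}{\{m\}^2}\sum_{d\mid m,\ d\mid l}\mu(d)\,C_{m/d,l/d}(q^d).
\end{align*}
It lies in $\Z[z^2]$ by Theorem \ref{main}, and by (\ref{C}) its value at
$q=1$ is $-n_{m,l}(\tau)$.
\end{proof}

\section{Appendix}
For $r\geq1$ and $k\in\Z$, Corollary \ref{disc} shows that
\begin{align*}
e_r(k):=\frac1{r^2}\sum_{d\mid r}\mu(r/d)(-1)^{(k-1)d}\binom{kd-1}{d-1}
=-n_{r,r}(k-1)
\end{align*}
is an integer. As observed in \cite{LZ2}, this family contains the extremal
BPS invariants $(b^-_{K_s,r},b^+_{K_s,r})$ of the twist knots $K_s$,
computed in \cite{GKS}. They equal $(-e_r(3),e_r(2|s|+1))$ for $s\leq-1$,
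and $(e_r(2),e_r(2s+2))$ for $s\geq2$. Their integrality, for which
$p$-adic proofs are given in \cite{LZ1} and \cite{BCM}, thus also follows
from Lemmas \ref{closed} and \ref{key}.

\begin{thebibliography}{99}

\bibitem{BCM} E. Basor, B. Conrey and K. E. Morrison, {\em Knots and ones},
arXiv:1703.00990.

\bibitem{BBG1} P. Bousseau, A. Brini and M. van Garrel, {\em Stable maps to
Looijenga pairs}, arXiv:2011.08830.

\bibitem{BBG2} P. Bousseau, A. Brini and M. van Garrel, {\em Stable maps to
Looijenga pairs: orbifold examples}, arXiv:2012.10353.

\bibitem{CLPZ} Q. Chen, K. Liu, P. Peng and S. Zhu, {\em Congruent skein
relations for colored HOMFLY-PT invariants and colored Jones polynomials},
arXiv:1402.3571.

\bibitem{Clark} W. E. Clark, {\em $q$-analogue of a binomial coefficient
congruence}, Internat. J. Math. Math. Sci. {\bf 18} (1995), 197--200.

\bibitem{GKS} S. Garoufalidis, P. Kucharski and P. Su\l kowski, {\em Knots,
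BPS states, and algebraic curves}, Commun. Math. Phys. {\bf 346} (2016),
75--113.

\bibitem{GV} R. Gopakumar and C. Vafa, {\em M-theory and topological
strings II}, arXiv:hep-th/9812127.

\bibitem{Gor} O. Gorodetsky, {\em $q$-congruences, with applications to
supercongruences and the cyclic sieving phenomenon}, arXiv:1805.01254.

\bibitem{KC} V. Kac and P. Cheung, {\em Quantum Calculus}, Springer, 2002.

\bibitem{LMV} J. M. F. Labastida, M. Mari\~no and C. Vafa, {\em Knots, links
and branes at large $N$}, JHEP {\bf 11} (2000), 007.

\bibitem{LP} K. Liu and P. Peng, {\em Proof of the
Labastida-Mari\~no-Ooguri-Vafa conjecture}, arXiv:0704.1526.

\bibitem{LPZ} K. Liu, P. Peng and S. Zhu, {\em A proof of the framed LMOV
conjecture for links}, arXiv:2610.18618.

\bibitem{LZ1} W. Luo and S. Zhu, {\em Integrality structures in topological
strings I: framed unknot}, arXiv:1611.06506.

\bibitem{LZ2} W. Luo and S. Zhu, {\em Integrality of the LMOV invariants for
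framed unknot}, arXiv:2106.02882.

\bibitem{MV} M. Mari\~no and C. Vafa, {\em Framed knots at large $N$},
arXiv:hep-th/0108064.

\bibitem{OV} H. Ooguri and C. Vafa, {\em Knot invariants and topological
strings}, Nucl. Phys. B {\bf 577} (2000), 419--438.

\bibitem{Yu} S. Yu, {\em Open/closed BPS correspondence and integrality},
arXiv:2307.13542.

\bibitem{Zhou1} J. Zhou, {\em Open string invariants and mirror curve of the
resolved conifold}, arXiv:1001.0447.

\bibitem{Zhou2} J. Zhou, {\em A proof of the full Mari\~no-Vafa conjecture},
arXiv:1001.2092.

\bibitem{Zhu} S. Zhu, {\em On Hecke lifting conjecture for framed knots},
arXiv:2510.15692.

\end{thebibliography}

\end{document}
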